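\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}

\title{An Elementary Proof of the Congruence Family for Rogers--Ramanujan Subpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Kim, and Lovejoy conjectured a family of congruences modulo powers of 5 for the weighted count $A_1(m)$ of Rogers--Ramanujan subpartitions. Smoot proved it from twenty computer-verified relations between modular functions of level 20. We give a short proof that can be checked by hand. It assumes only Jacobi's triple product and two classical identities for the Rogers--Ramanujan continued fraction. A few more lines give the Andrews--Sellers congruences.
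\end{abstract}

\section{Introduction}

Let $p(m)$ be the number of partitions of $m$. The model for congruence families in partition theory is the following result of Ramanujan and Watson \cite{Watson}.

\begin{theorem}\label{thm:ram}
If $24m\equiv 1\pmod{5^n}$, then $p(m)\equiv 0\pmod{5^n}$.
\end{theorem}

Hirschhorn and Hunt \cite{HH} showed how to prove this by elementary manipulation of power series. Our purpose is to do the same for a family attached to the subpartitions studied by Kolitsch \cite{Kolitsch}.

\begin{definition}
Write a partition as $a_1\ge a_2\ge\cdots$, padded with zeros. Its Rogers--Ramanujan subpartition is $(a_1,\dots,a_l)$, where $l$ is the largest positive integer such that
\begin{align}
a_i-a_{i+1}\ge 2\quad(1\le i<l),\qquad a_l>a_{l+1}.\label{RR}
\end{align}
If there is no such integer, the subpartition is empty and $l=0$. We denote by $A_1(m)$ the sum of the lengths $l$ over all partitions of $m$.
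\end{definition}

For example, the partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ give the lengths $1,2,0,1,0$, so $A_1(4)=4$.

Choi, Kim, and Lovejoy \cite{CKL} showed that $5$ divides $A_1(25m+24)$, and conjectured an extension to higher powers of 5. Smoot \cite{Smoot} made the conjecture precise and proved it.

\begin{theorem}\label{thm:main}
If $24m\equiv 1\pmod{5^{2n}}$, then $A_1(m)\equiv 0\pmod{5^n}$.
\end{theorem}

Smoot's proof follows the method that Paule and Radu \cite{PR} devised for the Andrews--Sellers congruences. It takes place on the genus 1 curve $X_0(20)$. It uses two auxiliary functions, each a combination of ten eta quotients, and twenty initial relations, which are verified by cusp analysis and computer calculation. Garvan, Sellers, and Smoot \cite{GSS} discuss the difficulty of congruence families on this curve, and connect the construction of Paule and Radu with the theta function $\varphi(q)=\sum_{k\in\Z}q^{k^2}$. More recently, Wang \cite{Wang} has developed a general theory of congruence families, based on overconvergent modular forms.

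The proof below uses only formal power series. Its starting point is a linear relation between $\varphi(q)$, $\varphi(q^5)$, and $\varphi(q^{25})$ (Lemma \ref{lem:theta}), which lets us move every theta function outside the $U_5$-operator. What remains inside involves only the variable $z$ of the classical proof of Theorem \ref{thm:ram}, and the square root of $1+2z+5z^2$. We then need ten initial values. Five are small integers, four are zero by symmetry, and the last takes a few lines. We do not assume Theorem \ref{thm:ram}.

Several ingredients are borrowed. The alternating induction is Watson's. The modular equation for $z$, its use as a recurrence, and the five integer initial values are as in \cite{HH}. The idea of alternating between two modules with two generators each comes from \cite{PR} and \cite{Smoot}, and the reductions in Sections 2 and 3 are those of \cite{Smoot}, normalized differently. Lemma \ref{lem:theta} is a rearrangement of two identities from Ramanujan's lost notebook, proved by Kang \cite{Kang}; see also \cite[Section 1.7]{AB}. Our contribution is the use of that lemma to drive the induction, together with the spaces of Section 4.

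In Section 2 we obtain the generating function, and in Section 3 we set up the induction. Section 4 contains the spaces $X^{(j)}$ and the lemmas about them. We prove Theorem \ref{thm:main} in Section 5, and compute the initial values in Section 6.

\section{Generating Function}

We write
\begin{align*}
(x_1,\dots,x_s;q)_\infty=\prod_{i=1}^s\prod_{k\ge0}(1-x_iq^k),\qquad f_k=(q^k;q^k)_\infty,
\end{align*}
and abbreviate $\varphi(q),\varphi(q^5),\varphi(q^{25})$ to $\varphi,\varphi_5,\varphi_{25}$. Define $a(m)$ by
\begin{align*}
\sum_{m\ge0}a(m)q^m=\frac{\varphi}{f_1},
\end{align*}
and put $a(m)=p(m)=0$ for $m<0$.

Fix $l\ge1$. A partition satisfies \eqref{RR} exactly when its Rogers--Ramanujan subpartition has length at least $l$. Subtracting $2l-1,2l-3,\dots,1$ from the first $l$ parts is a bijection from such partitions of $m$ onto all partitions of $m-l^2$. Hence $A_1(m)=\sum_{l\ge1}p(m-l^2)$. Since $\sum p(m)q^m=1/f_1$, this says that
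\begin{align}
2A_1(m)=a(m)-p(m).\label{reduce}
\end{align}

\section{Setup for a Proof by Induction}

\subsection{$L_n$}

For $n\ge0$ let $\delta_n=(5^{2n}-1)/24$. The solutions of $24x\equiv1\pmod{5^{2n}}$ are the integers $x=5^{2n}m-\delta_n$. Define
\begin{align*}
L_{2n}&=f_1\sum_{m\ge0}a(5^{2n}m-\delta_n)q^m,\\
L_{2n+1}&=f_5\sum_{m\ge0}a(5^{2n+1}m-\delta_{n+1})q^m,
\end{align*}
and define $M_n$ in the same way with $p$ in place of $a$. Thus $L_0=\varphi$ and $M_0=1$. Because $f_1$ is a unit of $\Z[[q]]$, equation \eqref{reduce} reduces Theorem \ref{thm:main} to the assertion
\begin{align}
L_{2n}\equiv M_{2n}\equiv0\pmod{5^n}.\label{goal}
\end{align}

\subsection{The $U_5$-Operator}

The linear operator $U=U_5$ acts on formal Laurent series by
\begin{align*}
U\Big\{\sum c(m)q^m\Big\}=\sum c(5m)q^m.
\end{align*}
It preserves constant terms, and $U\{g(q^5)h(q)\}=g(q)\,U\{h(q)\}$. Put
\begin{align*}
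z=q\frac{f_{25}}{f_1}.
\end{align*}
Since $\delta_{n+1}=\delta_n+5^{2n}$, we have $zL_{2n}=f_{25}\sum_{m\ge0} a(5^{2n}m-\delta_{n+1})q^m$. Applying $U$ twice gives
\begin{align}
L_{2n+1}=U\{zL_{2n}\},\qquad L_{2n+2}=U\{L_{2n+1}\}.\label{step}
\end{align}
The same relations hold for $M_n$.

\section{Subspace Structure}

\subsection{$X^{(j)}$}

Let
\begin{align*}
R(q)=\frac{(q,q^4;q^5)_\infty}{(q^2,q^3;q^5)_\infty},\qquad r=qR(q^5),\qquad v=z\,(r^{-1}+r).
\end{align*}
The series $v$ lies in $\Z[[q]]$ and has constant term 1. Let $S$ and $N$ be the $\Z$-spans of the elements $5^{\lceil k/2\rceil}z^k$ and $5^{\lfloor k/2\rfloor}z^k$, respectively, for $k\ge0$:
\begin{align*}
S&=\langle 1,\ 5z,\ 5z^2,\ 25z^3,\ 25z^4,\ \dots\rangle_{\Z},\\
N&=\langle 1,\ z,\ 5z^2,\ 5z^3,\ 25z^4,\ \dots\rangle_{\Z}.
\end{align*}
Then $S$ is the ring $\Z[5z,5z^2]$, and comparison of the generators shows that
\begin{align}
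S\subseteq N,\qquad N=\Z+zS,\qquad S=\Z+5zN.\label{SN}
\end{align}

\begin{definition}
Our two spaces are the following additive subgroups of $\Z[[q]]$:
\begin{align*}
X^{(0)}=N\varphi+Sv\varphi_5,\qquad X^{(1)}=N\varphi_5+Sv\varphi.
\end{align*}
\end{definition}

\subsection{Modular Equation}

Let $t=qf_5^6/f_1^6$ and $T=t(q^5)$, so that $tT=z^6$. We quote two identities of Ramanujan, proved by Watson \cite{WatsonCF}; see also \cite[Chapter 8]{Hirschhorn}:
\begin{align}
r^{-1}-1-r&=z^{-1},\label{cf1}\\
r^{-5}-11-r^5&=T^{-1}.\label{cf5}
\end{align}
With $x=r^{-1}-r=1+z^{-1}$, we have $(r^{-1}+r)^2=x^2+4$ and $r^{-5}-r^5=x^5+5x^3+5x$. Therefore
\begin{align}
v^2&=1+2z+5z^2,\label{vsq}\\
1&=T\,(25z^{-1}+25z^{-2}+15z^{-3}+5z^{-4}+z^{-5}).\label{modeq}
\end{align}
Multiplying the modular equation \eqref{modeq} by $t$ gives
\begin{align}
t=z+5z^2+15z^3+25z^4+25z^5\in zS.\label{tz}
\end{align}

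\subsection{Lemmas}

Our first lemma is the only fact about $\varphi$ that the induction needs.

\begin{lemma}\label{lem:theta}
We have $z\varphi=v\varphi_5-\varphi_{25}$.
\end{lemma}

\begin{proof}
For $1\le j\le4$, put $P_j=(-q^j,-q^{10-j};q^{10})_\infty$. Jacobi's triple product
\begin{align*}
\sum_{k\in\Z}w^kq^{k(k-1)/2}=(-w,-q/w,q;q)_\infty
\end{align*}
gives $\theta_j(q):=\sum_{k\in\Z}q^{5k^2+(5-j)k}=f_{10}P_j$. Sorting the terms $q^{k^2}$ of $\varphi$ by the residue of $k$ modulo 5, we find
\begin{align}
\varphi=\varphi_{25}+2q\,\theta_3(q^5)+2q^4\theta_1(q^5).\label{dissect}
\end{align}
We use Ramanujan's identities in the form
\begin{align}
2\theta_3=(\varphi+\varphi_5)R(q),\qquad 2q\,\theta_1=(\varphi-\varphi_5)/R(q).\label{lost}
\end{align}
Replace $q$ by $q^5$ in \eqref{lost} and substitute into \eqref{dissect}. By \eqref{cf1}, the result is
\begin{align*}
\varphi=\varphi_{25}+r(\varphi_5+\varphi_{25})+r^{-1}(\varphi_5-\varphi_{25})=z^{-1}(v\varphi_5-\varphi_{25}),
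\end{align*}
which is the lemma.

For completeness we derive \eqref{lost} by a standard argument (compare \cite{Kang,AB}). The triple product gives $\varphi(-q)=f_1^2/f_2=\prod_{k\ge1}(1-q^k)/(1+q^k)$ and
\begin{align*}
F_\pm:=\sum_{m,n\in\Z}(\pm1)^{m+n}q^{(5m^2+3m+5n^2+n)/2}=f_5^2\prod_{k\ge1,\ 5\nmid k}(1\pm q^k).
\end{align*}
Hence $F_+=C\varphi(-q^5)$ and $F_-=C\varphi(-q)$, where $C=f_{10}P_1P_2P_3P_4$. In the double sum, write $(m,n)=(i+j,i-j)$ when $m+n$ is even, and $(m,n)=(i+j-1,i-j)$ when it is odd. The exponents become $5i^2+2i+5j^2+j$ and $5i^2-3i+5j^2-4j+1$, so $F_\pm=\theta_3\theta_4\pm q\,\theta_1\theta_2$. Now form $(F_-\pm F_+)/C$ and replace $q$ by $-q$:
\begin{align*}
\varphi+\varphi_5=\frac{2f_{10}}{(q,q^9;q^{10})_\infty P_2},\qquad
\varphi-\varphi_5=\frac{2qf_{10}}{(q^3,q^7;q^{10})_\infty P_4}.
\end{align*}
Finally, $1+q^k=(1-q^{2k})/(1-q^k)$ gives
\begin{align*}
P_2P_3=\frac{(q^4,q^6;q^{10})_\infty}{(q^2,q^3;q^5)_\infty},\qquad
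P_1P_4=\frac{(q^2,q^8;q^{10})_\infty}{(q,q^4;q^5)_\infty}.
\end{align*}
So the denominators in the formulas for $\varphi\pm\varphi_5$ are $R(q)/P_3$ and $1/(R(q)P_1)$, and \eqref{lost} follows.
\end{proof}

Next we record the initial values, which are computed in Section 6.

\begin{lemma}\label{lem:init}
\leavevmode
\begin{enumerate}
\item For $j=0,1,2,3,4$ we have $U\{z^{-j}\}=1,-1,-1,5,-5$, respectively.
\item For $j=1,2,3,4$ we have $U\{vz^{-j}\}=0$.
\item $U\{v\}=v\,(1+10z+45z^2+100z^3+125z^4)\in vS$.
\end{enumerate}
\end{lemma}

The modular equation carries this information to all higher powers of $z$.

\begin{lemma}\label{lem:U}
We have
\begin{align}
U\{zN\}&\subseteq 5zS,& U\{vzN\}&\subseteq 5vS,\label{UzN}\\
U\{N\}&\subseteq \Z+5N,& U\{vN\}&\subseteq vS.\label{UN}
\end{align}
\end{lemma}

\begin{proof}
Put $e_k=5^{\lfloor k/2\rfloor}z^k$ for all $k\in\Z$. Multiplying \eqref{modeq} by $ze_k$ gives
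\begin{align}
ze_k=25T\,(e_k+\epsilon e_{k-1}+3e_{k-2}+\epsilon e_{k-3}+e_{k-4}),\label{rec}
\end{align}
where $\epsilon=5$ for even $k$ and $\epsilon=1$ for odd $k$.

Call $k$ \emph{good} if $5U\{e_k\}\in S$ and $U\{ve_k\}\in vS$. By Lemma \ref{lem:init}, the integers $-4,\dots,0$ are good. Suppose that $k-4,\dots,k$ are good. Apply $U$ to \eqref{rec} and to $v$ times \eqref{rec}. The factor $T$ comes out as $t$. Since $t\in zS$ and $5z\in S$, we obtain
\begin{align*}
U\{ze_k\}\in5tS\subseteq5zS\subseteq S,\qquad U\{vze_k\}\in25tvS\subseteq5vS.
\end{align*}
As $e_{k+1}$ is $ze_k$ or $5ze_k$, the integer $k+1$ is good. So these inclusions hold for every $k\ge0$, which proves \eqref{UzN}.

By \eqref{SN} we have $N\subseteq\Z+zN$ and $zS\subseteq N$. Hence \eqref{UN} follows from \eqref{UzN}, together with $U\{1\}=1$ and $U\{v\}\in vS$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:X}
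If $g\in X^{(0)}$, then $U\{zg\}\in X^{(1)}$. If $g\in X^{(1)}$ has constant term $0$, then $U\{g\}\in5X^{(0)}$.
\end{theorem}

\begin{proof}
Let $g=\alpha\varphi+\beta v\varphi_5$, with $\alpha\in N$ and $\beta\in S$. By Lemma \ref{lem:theta},
\begin{align}
zg=v(\alpha+z\beta)\varphi_5-\alpha\varphi_{25},\label{zg}
\end{align}
and therefore
\begin{align*}
U\{zg\}=U\{v(\alpha+z\beta)\}\,\varphi-U\{\alpha\}\,\varphi_5.
\end{align*}
Since $\alpha+z\beta\in N$, this lies in $X^{(1)}$ by \eqref{UN}.

Now let $g=\alpha\varphi_5+\beta v\varphi$, with $\alpha\in N$ and $\beta\in S$. Lemma \ref{lem:theta} gives $g=(\alpha+v^2\beta/z)\varphi_5-(v\beta/z)\varphi_{25}$. Using \eqref{vsq}, we get
\begin{align*}
U\{g\}=U\{\alpha+(2+5z)\beta+\beta/z\}\,\varphi-U\{v\beta/z\}\,\varphi_5.
\end{align*}
By \eqref{SN}, we have $\alpha+(2+5z)\beta\in N$ and $\beta/z\in\Z z^{-1}+5N$. Recall that $U\{z^{-1}\}=-1$ and $U\{vz^{-1}\}=0$. So \eqref{UN} shows that the factor multiplying $\varphi$ lies in $\Z+5N$, and the factor multiplying $\varphi_5$ lies in $5vS$. That is,
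\begin{align*}
U\{g\}=c\varphi+5h,\qquad\text{with } c\in\Z,\ h\in X^{(0)}.
\end{align*}
If $g$ has constant term 0, then so does $U\{g\}$, and this forces $5\mid c$. Since $\varphi\in X^{(0)}$, we conclude that $U\{g\}\in5X^{(0)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $L_0=\varphi\in X^{(0)}$, and every $L_{2n+1}$ has constant term 0. By \eqref{step}, Theorem \ref{thm:X}, and induction,
\begin{align*}
L_{2n}\in5^nX^{(0)},\qquad L_{2n+1}\in5^nX^{(1)}\qquad(n\ge0).
\end{align*}
Also $M_0=1\in N$, and \eqref{SN} and \eqref{UzN} give $U\{U\{zN\}\}\subseteq5U\{zN\}\subseteq25N$. Hence $M_{2n}\in5^{2n}N$. Both $X^{(0)}$ and $N$ lie in $\Z[[q]]$, so \eqref{goal} holds.
\end{proof}

The same spaces also give the theorem of Paule and Radu \cite{PR} on 2-colored Frobenius partitions, whose generating function is $\sum_{m\ge0} c\phi_2(m)q^m=\varphi/f_1^2$.

\begin{corollary}
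If $12m\equiv1\pmod{5^n}$, then $c\phi_2(m)\equiv0\pmod{5^n}$.
\end{corollary}

\begin{proof}
Let $K_0=\varphi$, $K_{2n+1}=U\{z^2K_{2n}\}$, and $K_{2n+2}=U\{K_{2n+1}\}$. As in Section 3, with $c\phi_2(m)=0$ for $m<0$,
\begin{align*}
K_{2n}&=f_1^2\sum_{m\ge0}c\phi_2(5^{2n}m-2\delta_n)q^m,\\
K_{2n+1}&=f_5^2\sum_{m\ge0}c\phi_2(5^{2n+1}m-2\delta_{n+1})q^m,
\end{align*}
so we must show that $5^n$ divides $K_n$. Multiplying \eqref{zg} by $z$ and applying \eqref{UzN} gives $U\{z^2X^{(0)}\}\subseteq5X^{(1)}$. Each $K_{2n+1}$ has constant term 0, so induction with the second part of Theorem \ref{thm:X} yields $K_{2n}\in5^{2n}X^{(0)}$ and $K_{2n+1}\in5^{2n+1}X^{(1)}$.
\end{proof}

\section{Initial Cases}

It remains to prove Lemma \ref{lem:init}. For this we use only the identities of Section 4.2.

\begin{proof}[Proof of Lemma \ref{lem:init}]
Every exponent of $q$ in $r^i$ is congruent to $i$ modulo 5, so $U\{r^i\}=0$ unless $5\mid i$.

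(1) By \eqref{cf1}, $z^{-j}=(x-1)^j$ with $x=r^{-1}-r$. For $0\le j\le4$, it follows that $U\{z^{-j}\}$ is the coefficient of $r^0$ in this Laurent polynomial. The coefficients of $r^0$ in $x,x^2,x^3,x^4$ are $0,-2,0,6$. The five values are therefore
\begin{align*}
1,\qquad -1,\qquad -2+1=-1,\qquad 6-1=5,\qquad 6-12+1=-5.
\end{align*}

(2) For $j\ge1$, consider the Laurent polynomial
\begin{align*}
vz^{-j}=(r^{-1}+r)(r^{-1}-1-r)^{j-1}.
\end{align*}
It changes sign under $r\mapsto-r^{-1}$, so its coefficient of $r^0$ vanishes. Its exponents lie between $-j$ and $j$. Hence $U\{vz^{-j}\}=0$ for $1\le j\le4$.

(3) For $j=5$, the same reasoning leaves only the extreme terms: $U\{vz^{-5}\}=U\{r^{-5}+r^5\}$. Put $y=U\{v\}$. Multiplying \eqref{modeq} by $v$ and using (2), we get $y=t\,U\{r^{-5}+r^5\}$, that is, $y(q^5)=T(r^{-5}+r^5)$. By \eqref{cf5},
\begin{align*}
y^2=t^2\big((t^{-1}+11)^2+4\big)=1+22t+125t^2.
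\end{align*}
Now substitute $u=1+5z$ in the polynomial identity
\begin{align*}
(u^5+5u^3+5u)^2+4=(u^2+4)(u^4+3u^2+1)^2.
\end{align*}
By \eqref{tz} we have $u^5+5u^3+5u=11+125t$, so the left side is $125y^2$. On the right, $u^2+4=5v^2$ by \eqref{vsq}, and
\begin{align*}
u^4+3u^2+1=5\,(1+10z+45z^2+100z^3+125z^4).
\end{align*}
Thus $y$ and $v\,(1+10z+45z^2+100z^3+125z^4)$ have the same square. Both have constant term 1, so they are equal.
\end{proof}

\end{document}
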